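\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.95in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\g}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\II}{\mathrm{II}}
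\newcommand{\dv}{\operatorname{div}}
\newcommand{\spec}{\operatorname{spec}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[CR Sobolev Trace Inequalities on Pseudoconvex Domains]{Sharp Higher Order CR Sobolev Trace Inequalities on Strictly Pseudoconvex Domains and the Li--Wang Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32V20, 32Q20, 58J50, 46E35}

\begin{abstract}
Flynn, Lu and Yang proved sharp CR Sobolev trace inequalities of order $\g\in(0,n+1)\setminus\N$ on complex hyperbolic space of dimension $n+1$. We first construct local, conformally covariant boundary operators on an arbitrary strictly pseudoconvex domain. Second, we prove the extension theorem there and show that the sharp trace inequality is equivalent to an explicit condition on the spectrum of the Laplacian. On the complex ball the inequality holds for every $\g>0$. Third, we verify the condition for the Cheng--Yau K\"ahler--Einstein metric whenever the boundary has nonnegative CR Yamabe constant. We do so by proving the conjecture of S.-Y. Li and X. Wang that the bottom of the spectrum is then that of complex hyperbolic space. Finally, we show that, unless $\g$ is an odd integer, the inequality fails on some strictly convex domain in $\C^{n+1}$.
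\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

For $\g\in(0,1)$, the extension theorem of Caffarelli and Silvestre \cite{CS} identifies $(-\Delta_x)^\g$ with the Dirichlet-to-Neumann map of a weighted Laplacian on the halfspace. Its variational form is the sharp trace inequality
\[
\int_{\R^{n+1}_+}|\nabla U|^2y^{1-2\g}\,dxdy\ \geq\ 2^{1-2\g}\frac{\Gamma(1-\g)}{\Gamma(\g)}\int_{\R^n}f(-\Delta_x)^\g f\,dx,\qquad f=U(\cdot,0).
\]
Chang and Gonz\'alez \cite{CG} connected this theorem with the scattering theory of Graham and Zworski \cite{GZ}, and Case \cite{Case} found the boundary operators and trace inequalities of all noninteger orders on the halfspace. Flynn, Lu and Yang \cite{FLY2} extended these to Poincar\'e--Einstein manifolds under a lower bound on the spectrum. By a theorem of Lee \cite{Lee}, that bound holds when the conformal infinity has nonnegative Yamabe constant.

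In CR geometry the first order inequality is due to Frank, Gonz\'alez, Monticelli and Tan \cite{FGMT}, and the second order one to Cho and Yan \cite{ChoYan}. The most general result is the following. Its notation is explained below.

\begin{theorem}[Flynn--Lu--Yang \cite{FLY}]\label{thm:FLY}
Let $\g\in(0,n+1)\setminus\N$. On the complex ball and the Siegel domain of dimension $n+1$, the trace inequality \eqref{eq:trace} holds, with equality if and only if $L_{2k}U=0$.
\end{theorem}

Also in the flat setting, Yang and Yu \cite{YY} recently found sharp inequalities for the restriction to Heisenberg subgroups. On curved domains, F. Wang \cite{FWang} obtained energy formulas of low order, and positivity results under a pointwise assumption on the Webster curvature.

The purpose of this paper is to extend Theorem \ref{thm:FLY} to strictly pseudoconvex domains, to integer orders, and to orders $\g\geq n+1$. The main difficulty is that the CR analogue of Lee's theorem is needed. That analogue was conjectured by Li and Wang \cite{LW}, and we prove it here.

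We begin with notation. Let $m=n+1\geq2$ and $\N=\{1,2,\dots\}$. Functions are real valued. Let $X$ be a connected, relatively compact domain in a complex manifold of dimension $m$, with smooth strictly pseudoconvex boundary $M$. Fix a smooth defining function $\rho$, positive in $X$, and a collar $M\times[0,\eps_0)$ whose second coordinate is $\rho$. The associated contact form is $\theta=\frac{\sqrt{-1}}{2}(\p\rho-\bar\p\rho)|_{TM}$.

Let $\cA^\beta$ be the space of $u\in C^\infty(X)$ which remain $O(\rho^\beta)$ under repeated application of $\rho\p_\rho$ and of vector fields on $M$. Put $\cA^{\beta+}=\bigcup_{\delta>0}\cA^{\beta+\delta}$ and $\cA^\infty=\bigcap_\beta\cA^\beta$. Asymptotic expansions are understood with remainders in these spaces. For $\kappa\in\N\cup\{\infty\}$, let $\cS_\kappa$ be the algebra of functions with an expansion
\[
F\sim\sum_{j=0}^\infty\sum_{l=0}^{l_j}\rho^j(\log\rho)^lF_{jl},\qquad F_{jl}\in C^\infty(M),\qquad l_j=0\ \text{ for }j<\kappa.
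\]
Thus $\cS_\infty=C^\infty(\overline X)$. We call a K\"ahler metric $g$ on $X$ \emph{admissible of order} $\kappa\geq3$ if, near $M$,
\begin{equation}\label{eq:admissible}
\sqrt{-1}\,g_{i\bar j}\,dz^i\wedge d\bar z^j=\omega_0+\sqrt{-1}\,\ddb(\eta-\log\rho),
\end{equation}
where $\omega_0$ is smooth up to $M$ and $\eta\in\cS_\kappa$. Throughout, $g$ is such a metric, and \emph{K\"ahler--Einstein} means $R_{i\bar j}=-(m+1)g_{i\bar j}$. The ball with $\rho=1-|w|^2$, $\omega_0=0$ and $\eta=0$ has $\kappa=\infty$. Every smooth bounded strictly pseudoconvex domain in $\C^m$ carries a unique complete K\"ahler--Einstein metric, by Cheng and Yau \cite{CY}, and this metric is admissible of order $n+2$, by Lee and Melrose \cite{LM}.

We scale the Riemannian metric $\langle\cdot,\cdot\rangle$ so that $\Delta u=g^{i\bar j}u_{i\bar j}$ and $|\nabla u|^2=g^{i\bar j}u_iu_{\bar j}$. On the ball, $\spec(-\Delta)=[m^2/4,\infty)$. We write $dV$ for the Riemannian volume, and $d\sigma$ for the constant multiple of $\theta\wedge(d\theta)^n$ such that $dV\sim\rho^{-m-1}d\rho\,d\sigma$ at $M$. Set
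\[
D_t=-\Delta-t(m-t)=D_{m-t}.
\]

We next recall the boundary operators of scattering theory \cite{EMM,HPT}. A positive number is \emph{allowed} unless it is an integer $\geq\kappa$. Let $\mu$ be allowed, and put $t=\frac{m-\mu}2$, $s=\frac{m+\mu}2$. We say that $u$ is \emph{of type} $\mu$ if
\begin{equation}\label{eq:type}
\begin{cases}
u=\rho^tF+\rho^sG\ \text{ with }F,G\in\cS_1,&\mu\notin\N,\\
u\in\rho^t\cS_\mu,\quad u\equiv\rho^tF+\rho^s(\log\rho)G\bmod\cA^{s+}\ \text{ with }F,G\in C^\infty(\overline X),&\mu\in\N.
\end{cases}
\end{equation}
We call $F|_M$ and $G|_M$ the \emph{Dirichlet} and \emph{Neumann coefficients} of $u$. If $ts\notin\spec(-\Delta)$, then each $f\in C^\infty(M)$ is the Dirichlet coefficient of a unique solution $\cP_\mu f$ of $D_tu=0$ of type $\mu$ (Proposition \ref{prop:poisson}). One then defines
\begin{equation}\label{eq:P}
P_\mu f=c_\mu\,G|_M,\qquad
c_\mu=\begin{cases}2^\mu\,\Gamma(\mu)/\Gamma(-\mu),&\mu\notin\N,\\ (-1)^{\mu+1}2^\mu\mu!\,(\mu-1)!,&\mu\in\N.\end{cases}
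\end{equation}
For K\"ahler--Einstein metrics, $P_1,\dots,P_{n+1}$ are the CR invariant powers of the sub-Laplacian \cite{GG,HPT}.

Now fix an allowed $\g$, and let
\[
k=\lfloor\g\rfloor+1,\qquad[\g]=\g-\lfloor\g\rfloor,\qquad a=\frac{m-\g}2,\qquad
p_\g(\lambda)=\prod_{j=0}^{k-1}\Big(\lambda-\frac{m^2-(\g-2j)^2}4\Big).
\]
As in \cite{FLY}, the interior operators are
\begin{equation}\label{eq:L}
L_{2k}^+=p_\g(-\Delta)=\prod_{j=0}^{k-1}D_{a+j},\qquad L_{2k}=\rho^{-a-k}\circ L_{2k}^+\circ\rho^a.
\end{equation}
Let $\mathcal F_\g=\cS_1+\rho^{[\g]}\cS_1$ if $\g\notin\N$, and $\mathcal F_\g=\cS_{\lfloor\g/2\rfloor+1}$ if $\g\in\N$. We work in the space
\[
\cC^{2\g}=\big\{U\in\mathcal F_\g:\ L_{2k}^+(\rho^aU)\in\cA^{(a+\g)+}\big\}.
\]
The decay condition makes the energy integral converge. If $\g<\kappa$, then $\cC^{2\g}$ contains the space $C^\infty(\overline X)+\rho^{[\g]}C^\infty(\overline X)$ used in \cite{FLY} (Lemma \ref{lem:contains}).

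The Dirichlet data are indexed by
\[
I_\g=\{j,\ j+[\g]:\ j=0,1,2,\dots\}\cap[0,\g/2).
\]
For $\al\in I_\g$, with $j$ running over $\{0,\dots,k-1\}\setminus\{\al,\g-\al\}$, put
\[
\Pi_\al=\prod_jD_{a+j},\qquad b_\al=\prod_j(\al-j)(\g-\al-j)\neq0.
\]
We show in Lemma \ref{lem:structure} that $b_\al^{-1}\Pi_\al(\rho^aU)$ is of type $\g-2\al$ for every $U\in\cC^{2\g}$. We define
\begin{equation}\label{eq:B}
\begin{aligned}
B^{2\g}_{2\al}(U)&=\text{the Dirichlet coefficient of }b_\al^{-1}\Pi_\al(\rho^aU),\\
B^{2\g}_{2\g-2\al}(U)&=\text{the Neumann coefficient of }b_\al^{-1}\Pi_\al(\rho^aU).
\end{aligned}
\end{equation}
These operators are local: each is obtained by applying differential operators on $M$ to finitely many coefficients of the expansion of $U$. They are also conformally covariant.

\begin{theorem}\label{thm:covariance}
Let $\widehat\rho=e^\Upsilon\rho$ with $\Upsilon\in C^\infty(\overline X)$, and let $\widehat B^{2\g}_{2\beta}$ be the corresponding operators. If $e^{a\Upsilon}U\in\cC^{2\g}$, $\al\in I_\g$ and $\beta\in\{\al,\g-\al\}$, then
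\[
\widehat B^{2\g}_{2\beta}(U)=e^{-(a+\beta)\Upsilon|_M}B^{2\g}_{2\beta}(e^{a\Upsilon}U).
\]
\end{theorem}

Put $\sigma_{\al,\g}=(\g-2\al)b_\al$ if $\g\notin\N$, and $\sigma_{\al,\g}=-(\g-2\al)^2b_\al$ if $\g\in\N$. The Dirichlet form is
\[
\cQ_{2\g}(U,V)=\int_XU\,L_{2k}V\,\rho^{m+1-[\g]}\,dV-\sum_{\al\in I_\g}\sigma_{\al,\g}\int_MB^{2\g}_{2\al}(U)\,B^{2\g}_{2\g-2\al}(V)\,d\sigma,
\]
and the energy is $\cE_{2\g}(U)=\cQ_{2\g}(U,U)$. The operators $P_{\g-2\al}$ are defined provided that
\begin{equation}\label{eq:nonres}
\tfrac14\big(m^2-(\g-2\al)^2\big)\notin\spec(-\Delta)\qquad\text{for all }\al\in I_\g.
\end{equation}
The next theorem gives the symmetry of $\cQ_{2\g}$ and the extension property.

\begin{theorem}\label{thm:extension}
Let $\g$ be allowed and assume \eqref{eq:nonres}. Then $\cQ_{2\g}$ is symmetric on $\cC^{2\g}$. Given $f_\al\in C^\infty(M)$, $\al\in I_\g$, there is $U\in\cC^{2\g}$ with $L_{2k}U=0$ and $B^{2\g}_{2\al}(U)=f_\al$. Every $U\in\cC^{2\g}$ with $L_{2k}U=0$ satisfies
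\[
c_{\g-2\al}\,B^{2\g}_{2\g-2\al}(U)=P_{\g-2\al}B^{2\g}_{2\al}(U),\qquad\al\in I_\g.
\]
\end{theorem}

We can now say exactly when the sharp trace inequality holds.

\begin{theorem}\label{thm:trace}
Let $\g$ be allowed, assume \eqref{eq:nonres}, and set
\begin{equation}\label{eq:varsigma}
\varsigma_{\al,\g}=\frac{\Gamma(\al+1)\,\Gamma(k-\al)\,\Gamma(\g-\al+1)\,\Gamma(k-\g+\al)}{2^{\g-2\al}\,\Gamma(\g-2\al)\,\Gamma(\g-2\al+1)}>0.
\end{equation}
The inequality
\begin{equation}\label{eq:trace}
\cE_{2\g}(U)\geq\sum_{\al\in I_\g}\varsigma_{\al,\g}\int_MB^{2\g}_{2\al}(U)\,P_{\g-2\al}B^{2\g}_{2\al}(U)\,d\sigma
\end{equation}
holds for all $U\in\cC^{2\g}$ if and only if $p_\g\geq0$ on $\spec(-\Delta)$. In that case equality holds exactly when $L_{2k}U=0$. In particular, equality is attained for every choice of the data $B^{2\g}_{2\al}(U)$.
\end{theorem}

To verify the spectral conditions we use the CR Yamabe constant of Jerison and Lee \cite{JL},
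\[
Y(M)=\inf_{0<\phi\in C^\infty(M)}\frac{\int_M\big(\frac{4m}n|\p_b\phi|^2+R_\theta\phi^2\big)\,\theta\wedge(d\theta)^n}{\big(\int_M\phi^{2m/n}\,\theta\wedge(d\theta)^n\big)^{n/m}}.
\]
Here $R_\theta$ is the Webster scalar curvature, and $|\p_b\phi|^2=\sum_i|W_i\phi|^2$ for a Levi-orthonormal frame $W_i$ of $T^{1,0}M$.

\begin{theorem}\label{thm:LW}
Let $g$ be an admissible K\"ahler--Einstein metric. If $Y(M)\geq0$, then
\[
\inf\spec(-\Delta)=\frac{m^2}4.
\]
\end{theorem}

Up to the scaling of the metric, this is \cite[Conjecture 1]{LW}. The conclusion was known under pointwise positivity conditions attached to a potential of the metric; see \cite{LT,LW}. Our proof rests on a weighted integral formula (Proposition \ref{prop:reilly}) that combines Reilly's formula \cite{Reilly} with its K\"ahler counterpart due to X. Wang \cite{XW2}. Integrating the complex Hessian by parts to get a sharp spectral bound from the Ricci curvature is an idea of Munteanu \cite{Mun}, who proved the upper bound $m^2/4$ for complete K\"ahler manifolds. Arguing from a hypothetical small eigenvalue goes back to X. Wang's proof \cite{XW1} of Lee's theorem.

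Our main result on K\"ahler--Einstein domains follows, together with examples showing that its hypothesis cannot be dropped.

\begin{theorem}\label{thm:KE}
\begin{enumerate}
\item Let $g$ be an admissible K\"ahler--Einstein metric with $Y(M)\geq0$. For every allowed $\g$, condition \eqref{eq:nonres} holds, and \eqref{eq:trace} holds on $\cC^{2\g}$ with equality exactly when $L_{2k}U=0$. For the Cheng--Yau metric this covers all $\g\in(0,\infty)\setminus\{n+2,n+3,\dots\}$.
\item Let $n\geq1$, and let $\g>0$ not be an odd integer. There are a smooth bounded strictly convex domain $X\subset\C^{n+1}$ and $U\in C_0^\infty(X)$ such that $\cE_{2\g}(U)<0$ for the Cheng--Yau metric. All boundary terms vanish for this $U$, so \eqref{eq:trace} fails.
\end{enumerate}
\end{theorem}

For odd $\g$ the polynomial $p_\g$ is a square, so Theorem \ref{thm:trace} rules out such an example. By Theorem \ref{thm:LW}, the strictly convex hypersurfaces in (2) have $Y(M)<0$, and so they carry no contact form of nonnegative Webster curvature; compare the question raised by Chanillo, Chiu and Yang in \cite{CCY}.

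On the ball no order is excluded.

\begin{theorem}\label{thm:ball}
On the complex ball, \eqref{eq:trace} holds for every $\g>0$, with equality exactly when $L_{2k}U=0$. The operator $P_\mu$ acts on spherical harmonics of bidegree $(j,l)$ by
\begin{equation}\label{eq:eigen}
2^\mu\,\frac{\Gamma(j+\frac{m+\mu}2)\,\Gamma(l+\frac{m+\mu}2)}{\Gamma(j+\frac{m-\mu}2)\,\Gamma(l+\frac{m-\mu}2)}.
\end{equation}
For every $\g\in(0,n+1)$, integer or not, and every $U\in\cC^{2\g}$,
\[
\cE_{2\g}(U)\geq\sum_{\al\in I_\g}2^{\g-2\al}\varsigma_{\al,\g}\frac{\Gamma(a+\g-\al)^2}{\Gamma(a+\al)^2}\,\sigma(M)^{\frac{\g-2\al}m}\,\big\|B^{2\g}_{2\al}(U)\big\|^2_{L^{m/(a+\al)}(d\sigma)}.
\]
Equality holds here exactly when $L_{2k}U=0$ and each $B^{2\g}_{2\al}(U)$ is a multiple of $|1-w\cdot\bar w_\al|^{-2(a+\al)}$ for some $w_\al$ in the ball.
\end{theorem}

\begin{remark}
On the ball, for $\g\in(0,n+1)\setminus\N$, the operators \eqref{eq:B} are those of \cite{FLY} up to normalizing powers of $2$. Indeed, the two families agree on scattering solutions and on functions with vanishing Dirichlet data. Thus \eqref{eq:trace} is then the inequality of Theorem \ref{thm:FLY}.

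Two questions are not treated here. For the Cheng--Yau metric we exclude the integers $\g\geq n+2$, where the logarithmic terms of the metric interfere with the definition \eqref{eq:P}. We also do not determine the sign of $P_\mu$ on curved boundaries, so the $L^p$ form of the inequality is asserted only on the ball.
\end{remark}

The paper is organized as follows. Section \ref{sec:prelim} describes the metric and the Laplacian near $M$. Section \ref{sec:boundary} studies the boundary operators and proves Theorem \ref{thm:covariance}. Section \ref{sec:dirichlet} solves the scattering and Dirichlet problems, and Section \ref{sec:trace} proves Theorems \ref{thm:extension} and \ref{thm:trace}. Section \ref{sec:LW}, which depends only on Section \ref{sec:prelim}, proves Theorem \ref{thm:LW}. Section \ref{sec:examples} proves Theorems \ref{thm:KE} and \ref{thm:ball}.

\section{Preliminaries}\label{sec:prelim}

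\subsection{The Metric near the Boundary}
Put $r=-\log\rho$, $X_\eps=\{\rho\geq\eps\}$ and $\Sigma_\eps=\{\rho=\eps\}$. Let $\cS^0_\kappa$ be the ideal of elements of $\cS_\kappa$ that vanish on $M$. Since $\kappa\geq3$, we have $\cS_\kappa\subset C^2(\overline X)$ and $\cS_\kappa^0\subset\cA^1$.

We use the frames of \cite{LM,GL}. Near $M$, let $W_1,\dots,W_n$ be a smooth local frame of $\ker\p\rho\subset T^{1,0}$ that is orthonormal for $-\ddb\rho$. Let $\xi$ be the $(1,0)$ vector field with $\xi\rho=1$ and $\ddb\rho(\xi,\overline W_i)=0$. The function $\Theta=-\ddb\rho(\xi,\bar\xi)$ is the transverse curvature. In the frame $e_0=\rho\xi$, $e_i=\rho^{1/2}W_i$, the matrix of $\ddb r$ is $\operatorname{diag}(1+\Theta\rho,1,\dots,1)$. By \eqref{eq:admissible}, the components of $\Psi=\ddb r-g$ satisfy
\begin{equation}\label{eq:Psi}
\Psi_{i\bar j}\in\cS^0_\kappa,\qquad\Psi_{i\bar0}\in\rho^{1/2}\cS^0_\kappa,\qquad\Psi_{0\bar0}\in\cS^0_\kappa\cap\cA^2\qquad(1\leq i,j\leq n).
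\end{equation}
Inverting the matrix of $g$ gives
\begin{equation}\label{eq:inverse}
g^{i\bar j}-\delta_{ij}\in\cS_\kappa^0,\qquad g^{i\bar0}\in\rho^{1/2}\cS_\kappa^0,\qquad|\nabla r|^2=g^{0\bar0}\in1-\Theta\rho+\cS^0_\kappa\cap\cA^2.
\end{equation}

Modulo tangential derivatives, $\ddb u(W_i,\overline W_j)$ equals $-\delta_{ij}\p_\rho u$. Also, $\ddb u(\xi,\bar\xi)-\p_\rho^2u$ and $\ddb u(W_i,\bar\xi)$ involve at most one $\rho$-derivative. Therefore
\begin{equation}\label{eq:laplace}
\Delta=(\rho\p_\rho)^2-m\rho\p_\rho+\cR,\qquad\nabla r=-\rho\p_\rho+\cR',\qquad dV\in(1+\cS_\kappa^0)\,\rho^{-m}dr\,d\sigma.
\end{equation}
Here $\cR$ and $\cR'$ are polynomials in $\rho\p_\rho$ and vector fields on $M$, with coefficients in $\cS^0_\kappa$. In particular they map $\cA^\beta$ to $\cA^{\beta+1}$.

\subsection{Indicial Roots}
By \eqref{eq:laplace},
\begin{equation}\label{eq:indicial}
D_t=-(\rho\p_\rho-t)(\rho\p_\rho-s)-\cR,\qquad s=m-t.
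\end{equation}
The first term is the \emph{indicial operator} of $D_t$. Suppose that $u$ has an expansion in terms $\rho^\beta(\log\rho)^lh$ with $h\in C^\infty(M)$. The \emph{order} of $u$ is the least exponent $\beta$ that occurs. We will often use the following consequence of \eqref{eq:indicial}.

\begin{quote}
$(*)$ Let $L$ be a product of operators $D_t$. If $u$ has order $\beta$ and $Lu\in\cA^{\beta+}$, then the indicial operator of $L$ annihilates the sum of the terms of $u$ with exponent $\beta$. Hence $\beta$ is an indicial root of $L$. If this root is simple, then no logarithm occurs at exponent $\beta$.
\end{quote}

\section{Boundary Operators and Proof of Theorem \ref{thm:covariance}}\label{sec:boundary}

Since $D_{a+j}=D_{a+\g-j}$, we can rewrite \eqref{eq:L} as
\begin{equation}\label{eq:factor}
L^+_{2k}=\begin{cases}
\prod_{\al\in I_\g}D_{a+\al},&\g\notin\N,\\
\prod_{\al\in I_\g}D^2_{a+\al},&\g\text{ odd},\\
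D_{m/2}\prod_{\al\in I_\g}D^2_{a+\al},&\g\text{ even}.
\end{cases}
\end{equation}
The operator $\Pi_\al$ is obtained by deleting all factors $D_{a+\al}$, and it acts on $\ker D_{a+\al}$ as multiplication by $b_\al$. When $\al\in I_\g$ is fixed, we write
\[
\mu=\g-2\al,\qquad t=a+\al,\qquad s=a+\g-\al.
\]
Note that $\mu$ is allowed, and that $\mu$ is an integer exactly when $\g$ is.

\begin{lemma}\label{lem:contains}
If $\g<\kappa$, then $C^\infty(\overline X)+\rho^{[\g]}C^\infty(\overline X)\subset\cC^{2\g}$.
\end{lemma}

\begin{proof}
For $\beta\geq a$, the operator $D_\beta$ maps $\rho^\beta C^\infty(\overline X)$ into $\rho^{\beta+1}C^\infty(\overline X)+\cA^{(a+\g)+}$, and it preserves $\cA^{(a+\g)+}$. Apply the factors of $L_{2k}^+=\prod_{j=0}^{k-1}D_{a+j}=\prod_{j=0}^{k-1}D_{a+[\g]+j}$ in increasing order of $j$, and use $k>\g$.
\end{proof}

\begin{lemma}\label{lem:structure}
Let $U\in\cC^{2\g}$ and $\al\in I_\g$. Then $z=b_\al^{-1}\Pi_\al(\rho^aU)$ is of type $\mu$. If its Dirichlet coefficient vanishes, then its order is at least $s$.
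\end{lemma}

\begin{proof}
Since $\g$ is allowed, $\Delta$ preserves $\rho^a\mathcal F_\g$. Hence $z\in\rho^a\mathcal F_\g$. Note also that $s\leq a+\g$.

Suppose first that $\g\notin\N$, so that $D_tz\in\cA^{s+}$. The expansion of $z$ splits into a part with exponents in $t+\mathbb Z$ and a part with exponents in $s+\mathbb Z$, and $D_t$ respects this splitting. By $(*)$, the first part either starts with $\rho^t$, without logarithm, or has order greater than $s$. Likewise the second part either starts with $\rho^s$, without logarithm, or has order greater than $s$. This proves both claims.

Suppose next that $\g\in\N$, so that $D_t^2z\in\cA^{s+}$. By $(*)$, the order of $z$ is either $t$ or at least $s$. By the definition of $\mathcal F_\g$, there is no logarithm at exponent $t$. So $D_tz$ has order greater than $t$, and $(*)$ applied to $D_tz$ gives
\[
D_tz\in\rho^sC^\infty(M)+\cA^{s+}.
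\]
Let $\beta$ be the first exponent at which $z$ has a logarithm, and suppose $\beta\leq s$. Then $\cR z$ has no logarithm at exponent $\beta$, because $t+\kappa>s$. So the indicial operator of $D_t$ sends the terms of $z$ with exponent $\beta$ to a term without logarithm. As $\beta>t$, this forces $\beta=s$, and only the first power of $\log\rho$ can occur there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:covariance}]
The operator $\Pi_\al$ does not depend on $\rho$, and $\widehat\rho^{\,a}U=\rho^a(e^{a\Upsilon}U)$. Rewriting \eqref{eq:type} in terms of $\widehat\rho$ multiplies $F|_M$ by $e^{-t\Upsilon}$ and $G|_M$ by $e^{-s\Upsilon}$. When $\mu\in\N$, the difference between $\log\rho$ and $\log\widehat\rho$ adds only a smooth multiple of $\rho^\mu$ to $F$.
\end{proof}

Let $\cC^{2\g}_0$ be the space of $U\in\cC^{2\g}$ with $B^{2\g}_{2\al}(U)=0$ for all $\al\in I_\g$.

\begin{lemma}\label{lem:zero}
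Let $U\in\cC_0^{2\g}$. If $\g$ is not an even integer, then $\rho^aU\in\cA^{(m/2)+}$. If $\g$ is an even integer, then $\rho^aU\in\rho^{m/2}C^\infty(M)+\cA^{(m/2)+}$.
\end{lemma}

\begin{proof}
Suppose that $\rho^aU$ has order $\beta\leq m/2$. By $(*)$ and \eqref{eq:factor}, either $\beta=a+\al$ with $\al\in I_\g$, or $\g$ is even and $\beta=m/2$. In the first case $\Pi_\al(\rho^aU)$ also has order $a+\al$, since $b_\al\neq0$. This contradicts Lemma \ref{lem:structure}. In the second case there is no logarithm at exponent $m/2$, by the definition of $\mathcal F_\g$.
\end{proof}

\section{Dirichlet Problem and Scattering}\label{sec:dirichlet}

For smooth metrics of Bergman type the scattering problem is solved in \cite{EMM,HPT}. The Cheng--Yau metric has logarithmic terms, so we include a direct proof by the standard commutator method.

\begin{lemma}\label{lem:conormal}
If $t(m-t)\notin\spec(-\Delta)$ and $h\in\cA^\infty$, then $D_t^{-1}h\in\cA^{m/2}$.
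\end{lemma}

\begin{proof}
Let $\cV$ be the $\cA^0$-module of smooth vector fields on $X$ that is generated near $M$ by $\rho\p_\rho$, by $\rho Y$ with $Y\in\Gamma(TM)$, and by $\rho^{1/2}Y$ with $Y\in\Gamma(\ker\theta)$. It is a Lie algebra, and the real and imaginary parts of $e_0,\dots,e_n$ form a local basis. By \eqref{eq:Psi} and the Koszul formula, $\cV$ is closed under covariant differentiation. So the curvature is bounded, and $\Delta$ is a quadratic polynomial in elements of $\cV$. By Bochner's formula, the domain of $\Delta$ is
\[
W^{2,2}=\{u:\ u,\ V_1u,\ V_1V_2u\in L^2\text{ for all }V_1,V_2\in\cV\}.
\]
Thus $D_t:W^{2,2}\to L^2$ is an isomorphism.

Let $K$ be either $\rho\p_\rho$ or a contact vector field on $M$, cut off outside the collar. Its flow $\Phi_\delta$ preserves $\cV$, and $[K,\cV]\subset\cV$. Hence iterated commutators of such fields with $\Delta$ are bounded from $W^{2,2}$ to $L^2$. The same is true of $\delta^{-1}(\Phi_\delta^*\Delta\Phi_{-\delta}^*-\Delta)$, uniformly for small $\delta$. Consequently, if $u\in W^{2,2}$ and $KD_tu\in L^2$, then the quotients $\delta^{-1}(\Phi_\delta^*u-u)$ are bounded in $W^{2,2}$, and so $Ku\in W^{2,2}$.

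By induction, $K_1\cdots K_lD_t^{-1}h\in W^{2,2}$ for all such fields $K_1,\dots,K_l$. Contact vector fields span $TM$. So all derivatives of $\rho^{-m/2}D_t^{-1}h$ in the variables of the cylinder $M\times(r_0,\infty)$ lie in $L^2(dr\,d\sigma)$. By Sobolev embedding they are bounded.
\end{proof}

\begin{proposition}\label{prop:poisson}
Let $\mu$ be allowed, $t=\frac{m-\mu}2$, $s=\frac{m+\mu}2$, and suppose $ts\notin\spec(-\Delta)$. For each $f\in C^\infty(M)$ there is a unique solution $\cP_\mu f$ of $D_tu=0$ that is of type $\mu$ and has Dirichlet coefficient $f$. The operator $P_\mu$ is symmetric with respect to $d\sigma$.
\end{proposition}

\begin{proof}
Starting from $\rho^tf$, solve $D_tu=0$ term by term using \eqref{eq:indicial}. The indicial operator is invertible on terms with exponent $t+j$, $j\geq1$, unless $j=\mu$. If $j=\mu$, then $\mu<\kappa$, so no logarithm has yet appeared. The error at this step is removed by a term $\rho^s(\log\rho)h$, since
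\begin{equation}\label{eq:log}
D_t\big(\rho^s(\log\rho)h\big)\equiv-\mu\rho^sh\mod\cA^{s+}.
\end{equation}
Asymptotic summation gives $u_0$ of type $\mu$ with $D_tu_0\in\cA^\infty$. In the same way, each $h\in C^\infty(M)$ is the boundary value of some $G_h\in\cS_\kappa$ with $D_t(\rho^sG_h)\in\cA^\infty$.

Let $u_1$ be the $L^2$ solution of $D_tu_1=-D_tu_0$. By Lemma \ref{lem:conormal}, $u_1\in\cA^{m/2}$, and
\[
(\rho\p_\rho-t)(\rho\p_\rho-s)u_1\equiv-\cR u_1\mod\cA^\infty.
\]
If the right side is in $\cA^\beta$ with $\beta>t$ and $\beta\neq s$, then integration in $\rho$ gives $u_1\in\rho^tC^\infty(M)+\rho^sC^\infty(M)+\cA^\beta$. The $\rho^t$ term vanishes because $t<m/2$. Since $\cR$ gains one power of $\rho$, finitely many iterations give $u_1\in\rho^sh+\cA^{s+}$ for some $h\in C^\infty(M)$. The same iteration then gives $u_1-\rho^sG_h\in\cA^\infty$. So $u_0+u_1$ is the required solution. By $(*)$, the difference of two solutions has order at least $s$. It therefore lies in $L^2$ and vanishes.

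For $u=\cP_\mu f$ and $u'=\cP_\mu f'$, the flux of $u\nabla u'-u'\nabla u$ through $\Sigma_\eps$ is zero. Expand this flux in $\eps$ using \eqref{eq:laplace}. Take the constant term if $\mu\notin\N$, and the coefficient of $\log\eps$ if $\mu\in\N$. In both cases we get $\mu c_\mu^{-1}\int_M(f'P_\mu f-fP_\mu f')\,d\sigma=0$.
\end{proof}

\begin{proposition}\label{prop:dirichlet}
Assume \eqref{eq:nonres}, and let $f_\al\in C^\infty(M)$ for $\al\in I_\g$. Then $V=\rho^{-a}\sum_\al\cP_{\g-2\al}f_\al$ belongs to $\cC^{2\g}$, and
\[
L_{2k}V=0,\qquad B^{2\g}_{2\al}(V)=f_\al,\qquad B^{2\g}_{2\g-2\al}(V)=c_{\g-2\al}^{-1}P_{\g-2\al}f_\al.
\]
\end{proposition}

\begin{proof}
We have $V\in\mathcal F_\g$ by \eqref{eq:type}, using $\g-\al>\g/2$ when $\g\in\N$. By \eqref{eq:factor}, $L^+_{2k}(\rho^aV)=0$ and $b_\al^{-1}\Pi_\al(\rho^aV)=\cP_{\g-2\al}f_\al$.
\end{proof}

For $U\in\cC^{2\g}$, let $\tilde U$ be this solution with $f_\al=B^{2\g}_{2\al}(U)$, and put $U^\circ=U-\tilde U$. Then $U^\circ\in\cC_0^{2\g}$ and
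\begin{equation}\label{eq:Bcirc}
B^{2\g}_{2\g-2\al}(U^\circ)=B^{2\g}_{2\g-2\al}(U)-c_{\g-2\al}^{-1}P_{\g-2\al}B^{2\g}_{2\al}(U).
\end{equation}

\section{Proofs of Theorems \ref{thm:extension} and \ref{thm:trace}}\label{sec:trace}

We follow the strategy of \cite{FLY}, which is to split the energy according to $U=\tilde U+U^\circ$. Condition \eqref{eq:nonres} is assumed throughout this section.

\begin{lemma}\label{lem:green}
For $V\in\cC_0^{2\g}$, $\al\in I_\g$ and $f\in C^\infty(M)$,
\[
\int_X(\cP_{\g-2\al}f)\,L_{2k}^+(\rho^aV)\,dV=\sigma_{\al,\g}\int_Mf\,B^{2\g}_{2\g-2\al}(V)\,d\sigma.
\]
\end{lemma}

\begin{proof}
Write $L_{2k}^+(\rho^aV)=D_th$, where $h=\Pi_\al(\rho^aV)$ if $\g\notin\N$ and $h=D_t\Pi_\al(\rho^aV)$ if $\g\in\N$. By Lemma \ref{lem:structure} and \eqref{eq:log}, $h\in\rho^sh_0+\cA^{s+}$ with $\mu h_0=\sigma_{\al,\g}B^{2\g}_{2\g-2\al}(V)$. Let $u=\cP_\mu f$, and let $N$ be the outward unit normal of $X_\eps$. Green's formula and \eqref{eq:laplace} give
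\[
\int_XuD_th\,dV=\lim_{\eps\to0}\int_{\Sigma_\eps}(h\,Nu-u\,Nh)\,dA=(s-t)\int_Mfh_0\,d\sigma.\qedhere
\]
\end{proof}

For $U,V\in\cC_0^{2\g}$ put $\cQ^\circ(U,V)=\int_X\rho^aU\,L_{2k}^+(\rho^aV)\,dV$.

\begin{lemma}\label{lem:cutoff}
The form $\cQ^\circ$ is symmetric. It is nonnegative if and only if $p_\g\geq0$ on $\spec(-\Delta)$.
\end{lemma}

\begin{proof}
Let $u=\rho^aU$ and $u'=\rho^aV$. Let $\chi_\nu=\chi(r/\nu)$, where $\chi$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The function $[L_{2k}^+,\chi_\nu]u'$ is supported in $\{\nu\leq r\leq2\nu\}$. By Lemma \ref{lem:zero}, for some $\delta>0$,
\[
|u|\leq C\rho^{m/2},\qquad\big|[L_{2k}^+,\chi_\nu]u'\big|\leq C\rho^{m/2}(\rho^\delta+\nu^{-2}).
\]
The term $\nu^{-2}$ is needed only for even $\g$. In that case the indicial operator of $\rho^{-m/2}L_{2k}^+\rho^{m/2}$ is a polynomial in $\p_r$ divisible by $\p_r^2$, because of the factor $D_{m/2}$. Since $dV\leq C\rho^{-m}dr\,d\sigma$, it follows that
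\[
\cQ^\circ(U,V)=\lim_{\nu\to\infty}\int_X\chi_\nu u\;p_\g(-\Delta)(\chi_\nu u')\,dV.
\]
So $\cQ^\circ$ is symmetric. As $C_0^\infty(X)\subset\cC^{2\g}_0$, it is nonnegative if and only if $p_\g(-\Delta)$ is nonnegative on $C_0^\infty(X)$. On a complete manifold, $C_0^\infty$ is a core for every power of $\Delta$ \cite{Chernoff}, and hence for $p_\g(-\Delta)$. The spectral theorem finishes the proof.
\end{proof}

\begin{proposition}\label{prop:identity}
For $U,V\in\cC^{2\g}$,
\[
\cQ_{2\g}(U,V)=\cQ^\circ(U^\circ,V^\circ)+\sum_{\al\in I_\g}\varsigma_{\al,\g}\int_MB^{2\g}_{2\al}(U)\,P_{\g-2\al}B^{2\g}_{2\al}(V)\,d\sigma.
\]
\end{proposition}

\begin{proof}
Since $2a+k=m+1-[\g]$ and $L_{2k}\tilde V=0$, the interior integral in $\cQ_{2\g}(U,V)$ equals
\[
\int_X\rho^a(U^\circ+\tilde U)L^+_{2k}(\rho^aV^\circ)\,dV=\cQ^\circ(U^\circ,V^\circ)+\sum_\al\sigma_{\al,\g}\int_MB^{2\g}_{2\al}(U)B^{2\g}_{2\g-2\al}(V^\circ)\,d\sigma,
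\]
by Lemma \ref{lem:green}. In view of \eqref{eq:Bcirc}, it remains to check that $-\sigma_{\al,\g}/c_\mu=\varsigma_{\al,\g}$.

Let $\Gamma_\al$ be the numerator in \eqref{eq:varsigma}. If $\g\notin\N$, let $j$ be the integer among $\al$ and $\g-\al$. The reflection formula gives
\[
b_\al=(-1)^{k-1-j}j!\,(k-1-j)!\,\frac{\Gamma(\g-j+1)}{(\g-2j)\,\Gamma([\g]-j)}=\frac{\sin\pi\mu}{\pi\mu}\,\Gamma_\al,\qquad\frac{\sin\pi\mu}{\pi}\,\Gamma(-\mu)=\frac{-1}{\Gamma(\mu+1)}.
\]
If $\g\in\N$, then $b_\al=(-1)^{\g+1}\mu^{-2}\big(\al!\,(\g-\al)!\big)^2=(-1)^{\mu+1}\mu^{-2}\Gamma_\al$. In both cases we obtain $-\sigma_{\al,\g}/c_\mu=2^{-\mu}\Gamma_\al/(\Gamma(\mu)\Gamma(\mu+1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
Symmetry follows from Proposition \ref{prop:identity}, because $\cQ^\circ$ and the $P_\mu$ are symmetric. Existence is Proposition \ref{prop:dirichlet}. If $L_{2k}U=0$, then $L_{2k}U^\circ=0$, so Lemma \ref{lem:green} gives $B^{2\g}_{2\g-2\al}(U^\circ)=0$. Now apply \eqref{eq:Bcirc}.
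\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
By Proposition \ref{prop:identity}, the two sides of \eqref{eq:trace} differ by $\cQ^\circ(U^\circ,U^\circ)$, and $U^\circ$ ranges over all of $\cC_0^{2\g}$. So the first assertion is Lemma \ref{lem:cutoff}. If $\cQ^\circ\geq0$ and $\cQ^\circ(U^\circ,U^\circ)=0$, then the Cauchy--Schwarz inequality gives $\cQ^\circ(V,U^\circ)=0$ for all $V\in C_0^\infty(X)$. Hence $L_{2k}U=L_{2k}U^\circ=0$. The converse is clear.
\end{proof}

\section{The Bottom of the Spectrum: Proof of Theorem \ref{thm:LW}}\label{sec:LW}

In this section $g$ is K\"ahler--Einstein. We first derive an integral formula on $X_\eps$, and then show that its boundary term is asymptotic to the CR Yamabe form. Finally we apply the formula to a Robin eigenfunction.

\subsection{A Weighted Reilly Formula}
We compute in a unitary frame and sum over repeated indices. A $(1,0)$-form $Z_i$ determines a real vector field $Z$ by $Zh=\Re(Z_ih_{\bar i})$. Then $\dv Z=\Re Z_{i,\bar i}$, and $h_i$ corresponds to $\nabla h$. For a smooth function $f$, put
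\[
A_{ij}=f_{ij}+f_if_j,\qquad E_{i\bar j}=f_{i\bar j}-\delta_{ij},\qquad\tau=\Delta f-m,\qquad v=|\nabla f|^2-1.
\]
Let $A_i=A_{ij}f_{\bar j}$ and $E_i=E_{i\bar j}f_j$. Let $\mathring E$ be the trace-free part of $E$, so that $|E|^2=|\mathring E|^2+\tau^2/m$.

\begin{lemma}\label{lem:bochner}
Let $Z_i=(A_i-\tau f_i)+\frac{n+2}n(E_i-\tau f_i)+mvf_i$. Then
\begin{equation}\label{eq:bochner}
e^{nf}\dv(e^{-nf}Z)=|A|^2+\frac{n+2}n|\mathring E|^2+\frac1m(mv-\tau)\big((2m+1)\tau-m^2v\big).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $v$ gives
\begin{equation}\label{eq:dv}
v_i=A_i+E_i-vf_i.
\end{equation}
The K\"ahler condition gives $E_{i\bar j,\bar i}=\tau_{\bar j}$. The Ricci identity and the Einstein equation give $f_{ij\bar i}=\tau_j-(m+1)f_j$, and hence $A_{ij,\bar i}=\tau_j+\tau f_j+E_j$. With $x=\Re(A_if_{\bar i})$ and $y=E_if_{\bar i}$, we obtain
\begin{align*}
\Re(A_i-\tau f_i)_{\bar i}&=|A|^2-x+y+\tau v-n\tau-\tau^2,\\
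\Re(E_i-\tau f_i)_{\bar i}&=|E|^2-n\tau-\tau^2,\\
\Re(vf_i)_{\bar i}&=x+y+nv-v^2+\tau v,\\
-n\,Zf&=-nx-(n+2)y+2m\tau(1+v)-nmv(1+v).
\end{align*}
Add these four lines with weights $1$, $\frac{n+2}n$, $m$ and $1$. The terms linear in $x$, $y$, $\tau$ and $v$ cancel, leaving
\[
|A|^2+\frac{n+2}n|E|^2-\frac{2m}n\tau^2+(3m+1)\tau v-m^2v^2.
\]
Since $\frac{n+2}{nm}-\frac{2m}n=-\frac{2m+1}m$, this is \eqref{eq:bochner}.
\end{proof}

On $\Sigma=\Sigma_\eps$, let $N=\nabla r/|\nabla r|$ be the outward unit normal and let $T=JN$, where $J$ is the complex structure. Let $\cH=T\Sigma\cap JT\Sigma$. Write $\II(Y,Y')=\langle\nabla_YN,Y'\rangle$ and $H=\operatorname{tr}\II$. For $\psi\in C^\infty(\Sigma)$, decompose the tangential gradient as $\nabla\psi=\psi_TT+\zeta$ with $\zeta\in\cH$. Put $S=T+J\zeta$ and
\begin{equation}\label{eq:calB}
\begin{aligned}
\mathcal B(\psi)={}&n|\nabla\psi|^2+\frac{2m}n\Big(H-m+\II(\nabla\psi,\nabla\psi)\Big)\\
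&-\frac2n\Big(\II(S,S)-1+(n-H)\psi_T^2+2\psi_T\II(T,\nabla\psi)\Big).
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:reilly}
Let $f\in C^\infty(X_\eps)$ satisfy $Nf=1$ on $\Sigma$, and let $\psi=f|_\Sigma$. Then
\[
\int_{X_\eps}e^{-nf}\Big(|A|^2+\frac{n+2}n|\mathring E|^2+\frac1m(mv-\tau)\big((2m+1)\tau-m^2v\big)\Big)dV=-\int_\Sigma e^{-n\psi}\mathcal B(\psi)\,dA.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:bochner}, the left side is $\int_\Sigma e^{-n\psi}\langle Z,N\rangle\,dA$. By \eqref{eq:dv},
\[
Z_i=v_i-2\tau f_i+(m+1)vf_i+\tfrac2n(E_i-\tau f_i).
\]
The vector field of $E_i$ pairs with a vector $Y$ to give $\nabla^2f(\nabla f,Y)+\nabla^2f(J\nabla f,JY)-Yf$. On $\Sigma$ we have $\nabla f=N+\nabla\psi$ and $v=|\nabla\psi|^2$. Therefore
\begin{equation}\label{eq:ZN}
\langle Z,N\rangle=\frac{2m}n(K_1+m)+\frac2n(K_2-1)+(m+1)|\nabla\psi|^2,
\end{equation}
where $K_1=\nabla^2f(\nabla f,N)-\Delta f$ and $K_2=\nabla^2f(J\nabla f,T)$. Write $\simeq$ for equality after integration against $e^{-n\psi}dA$.

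Since $Nf=1$, we have $\nabla^2f(Y,N)=-\II(Y,\nabla\psi)$ for $Y\in T\Sigma$. Also $\Delta f=\nabla^2f(N,N)+H+\Delta_\Sigma\psi$. Thus
\[
K_1=-\II(\nabla\psi,\nabla\psi)-H-\Delta_\Sigma\psi\simeq-\II(\nabla\psi,\nabla\psi)-H-n|\nabla\psi|^2.
\]
Next, $J\nabla f=S-\psi_TN$ and $\nabla_ST=J\nabla_SN$. Hence
\[
K_2=S\psi_T-\langle\nabla f,J\nabla_SN\rangle-\psi_T\nabla^2f(N,T)=S\psi_T+\II(S,S)+\psi_T\II(T,\nabla\psi).
\]
The field $J\nabla f$ is divergence free, so
\[
0=\dv_\Sigma S-H\psi_T+\langle J\nabla_N\nabla f,N\rangle=\dv_\Sigma S-H\psi_T+\II(T,\nabla\psi).
\]
Since $S\psi=\psi_T$, integration by parts gives $S\psi_T\simeq\psi_T(n\psi_T-\dv_\Sigma S)$. Consequently
\[
K_2\simeq\II(S,S)+(n-H)\psi_T^2+2\psi_T\II(T,\nabla\psi).
\]
Substitution in \eqref{eq:ZN} gives $\langle Z,N\rangle\simeq-\mathcal B(\psi)$.
\end{proof}

\subsection{The Boundary Term}
We identify $\Sigma_\eps$ with $M$ by means of the collar.

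\begin{lemma}\label{lem:II}
On $\Sigma_\eps$, uniformly for unit vectors $Y,Y'\in\cH$,
\begin{gather*}
\II(Y,Y')=\tfrac12\langle Y,Y'\rangle+O(\eps^{1/2}),\qquad\II(T,Y)=O(\eps),\qquad\II(T,T)=1+O(\eps^2),\\
H=m+\frac{\eps R_\theta}{2m}+O(\eps^2).
\end{gather*}
\end{lemma}

\begin{proof}
We have $\II=\nabla^2r/|\nabla r|$ on $T\Sigma_\eps$. By \eqref{eq:Psi} and \eqref{eq:inverse}, for all unit vectors $Y,Y'$,
\begin{equation}\label{eq:11}
\nabla^2r(Y,Y')+\nabla^2r(JY,JY')=\langle Y,Y'\rangle+O(\rho),
\end{equation}
and the error is $O(\rho^2)$ when $Y=Y'=N$.

The $(1,0)$ gradient of $e^r$ is $-g^{0\bar0}\xi-\rho^{-1/2}\sum_{i\geq1}g^{i\bar0}W_i$, which is $C^1$ up to $M$ by \eqref{eq:inverse}. Applying $\bar\p$ to it gives the $(0,2)$ part of $\nabla^2e^r$ with one index raised. This endomorphism is therefore bounded for a smooth metric $\bar g$ on $\overline X$. Since $c\rho^{-1}\bar g\leq g\leq C\rho^{-2}\bar g$, its $g$-norm is $O(\rho^{-1/2})$. Thus $|r_{ij}+r_ir_j|=O(\rho^{1/2})$. Together with \eqref{eq:11}, this proves the first estimate.

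For every vector $Y$ we have $\nabla^2r(N,Y)=Y|\nabla r|$, and $|\nabla r|\in1-\frac12\Theta\rho+\cA^2$. So $\nabla^2r(N,\cdot)=O(\rho)$ and $\nabla^2r(N,N)=\frac12\Theta\rho+O(\rho^2)$. Now \eqref{eq:11} gives the second and third estimates. Writing $\Delta r=m+\tau_1\rho+O(\rho^2)$ with $\tau_1\in C^\infty(M)$, we also get
\[
H=\frac{\Delta r-\nabla^2r(N,N)}{|\nabla r|}=m+\Big(\tau_1+\frac n2\Theta\Big)\rho+O(\rho^2).
\]

It remains to show that $R_\theta=2m\tau_1+nm\Theta$ on $M$. In local holomorphic coordinates, let $\mathcal J=\rho^{m+1}\det(r_{i\bar j})$ be Fefferman's determinant, which is smooth and positive up to $M$. The trace of the formula of Li and Luk \cite{LL} for the Webster--Ricci tensor of a strictly pseudoconvex hypersurface reads
\begin{equation}\label{eq:LL}
R_\theta=nm\Theta-\sum_{i=1}^n(\ddb\log\mathcal J)(W_i,\overline W_i).
\end{equation}
By \eqref{eq:Psi}, the function $\ell=\log\big(\det(r_{i\bar j})/\det(g_{i\bar j})\big)$ belongs to $\cS^0_\kappa$ near $M$ and equals $\tau_1\rho+O(\rho^2)$. We have $\log\det(g_{i\bar j})=(m+1)r+\log\mathcal J-\ell$, so the Einstein equation becomes
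\[
-\ddb\log\mathcal J=(m+1)\Psi-\ddb\ell.
\]
On $M$ we have $\sum_i\Psi(W_i,\overline W_i)=\tau_1$ and $\sum_i\ddb\ell(W_i,\overline W_i)=-n\tau_1$. So \eqref{eq:LL} gives $R_\theta=nm\Theta+(m+1+n)\tau_1$, as required.
\end{proof}

\begin{lemma}\label{lem:yamabe}
If $Y(M)\geq0$, there is a constant $C$ such that, for all small $\eps$ and all $\psi\in C^\infty(\Sigma_\eps)$,
\[
\int_{\Sigma_\eps}e^{-n\psi}\mathcal B(\psi)\,dA\geq-C\eps^{\frac12-n}\int_Me^{-n\psi}\,d\sigma.
\]
\end{lemma}

\begin{proof}
Insert Lemma \ref{lem:II} into \eqref{eq:calB}. The only term linear in $\nabla\psi$ is a multiple of $\II(T,J\zeta)$, which is bounded by $C\eps|\zeta|\leq C\eps^{1/2}(|\zeta|^2+\eps)$. We obtain
\[
\mathcal B(\psi)=m|\zeta|^2+(m+1)\psi_T^2+\frac{\eps R_\theta}n+O\big(\eps^{1/2}(|\nabla\psi|^2+\eps)\big).
\]
The fields $W_i|_M$ and $W_i|_{\Sigma_\eps}$ differ by $\eps$ times a bounded tangential field, and this difference has bounded $g$-length. Hence $\eps|\p_b\psi|^2\leq(1+C\eps^{1/2})|\nabla\psi|^2$, where $\p_b$ is taken on $M$. Moreover $dA=\eps^{-m}(1+O(\eps))\,d\sigma$. Therefore
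\[
\mathcal B(\psi)\,dA\geq\eps^{-n}\Big(\frac{1-C\eps^{1/2}}n\big(nm|\p_b\psi|^2+R_\theta\big)-C'\eps^{1/2}\Big)d\sigma.
\]
With $\phi=e^{-n\psi/2}$ we have $e^{-n\psi}(nm|\p_b\psi|^2+R_\theta)=\frac{4m}n|\p_b\phi|^2+R_\theta\phi^2$. The integral of this function is nonnegative because $Y(M)\geq0$.
\end{proof}

\subsection{Robin Eigenfunctions}

\begin{proof}[Proof of Theorem \ref{thm:LW}]
Let $\lambda_0=\inf\spec(-\Delta)$. By \eqref{eq:laplace}, the Rayleigh quotient of $\rho^s$ tends to $m^2/4$ as $s\downarrow m/2$. So $\lambda_0\leq m^2/4$. Suppose that $\lambda_0<m^2/4$, and choose $t_0\in(m/2,m)$ with $\lambda_0<t_0(m-t_0)$.

\emph{Step 1: choice of the eigenfunction.} For $t>0$ consider the first Robin eigenvalue
\[
\Lambda_\eps(t)=\inf_{u\neq0}\frac{\int_{X_\eps}|\nabla u|^2\,dV+t\int_{\Sigma_\eps}u^2\,dA}{\int_{X_\eps}u^2\,dV}.
\]
It is continuous in $t$, and $\Lambda_\eps(m)>0$. Testing with a fixed compactly supported function shows that $\Lambda_\eps(t_0)<t_0(m-t_0)$ for all small $\eps$. Hence there is $t=t_\eps\in(t_0,m)$ with $\Lambda_\eps(t)=t(m-t)$. The first eigenfunction $u_\eps$ is smooth on $X_\eps$ and, by Hopf's lemma, positive up to the boundary. It satisfies
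\[
D_tu_\eps=0\ \text{ in }X_\eps,\qquad Nu_\eps=-tu_\eps\ \text{ on }\Sigma_\eps.
\]

\emph{Step 2: decay.} Fix $\delta>0$ with $\delta<\min\{\frac18,t_0-\frac m2\}$, and put $\beta=t-\delta$. By \eqref{eq:indicial},
\[
\rho^{-\beta}D_t\rho^\beta=\delta(2t-\delta-m)+O(\rho)\geq\delta^2+O(\rho).
\]
So there is $\eps_1>0$, independent of $\eps$, such that $D_t\rho^\beta>0$ and $\beta|\nabla r|<t$ on $\{\rho\leq\eps_1\}$. The positive function $h=u_\eps/\rho^\beta$ then satisfies
\[
\Delta h-2\beta\langle\nabla r,\nabla h\rangle=h\rho^{-\beta}D_t\rho^\beta>0\ \text{ on }\{\eps\leq\rho\leq\eps_1\},\qquad Nh=(\beta|\nabla r|-t)h<0\ \text{ on }\Sigma_\eps.
\]
Its maximum is therefore attained in $X_{\eps_1}$. We normalize $u_\eps$ so that
\begin{equation}\label{eq:decay}
u_\eps\leq\rho^{t_\eps-\delta}\ \text{ on }X_\eps,\qquad\text{with equality at some point of }X_{\eps_1}.
\end{equation}

\emph{Step 3: the integral formula.} Let $f=-t^{-1}\log u_\eps$. Then $Nf=1$ and $\tau=tv$. Since $t>m/2$,
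\[
\frac1m(mv-\tau)\big((2m+1)\tau-m^2v\big)=\frac{(m-t)((2m+1)t-m^2)}m\,v^2\geq\frac{m-t}2\,v^2.
\]
Since $n/t<2$, \eqref{eq:decay} gives $e^{-nf}=u_\eps^{n/t}\leq\eps^{n-1/4}$ on $\Sigma_\eps$. Proposition \ref{prop:reilly} and Lemma \ref{lem:yamabe} now yield
\begin{equation}\label{eq:final}
(m-t_\eps)\int_{X_\eps}u_\eps^{n/t_\eps}\Big(\frac{|\nabla u_\eps|^2}{t_\eps^2u_\eps^2}-1\Big)^2dV\leq C\eps^{1/4}.
\end{equation}

\emph{Step 4: the limit.} By \eqref{eq:decay} and interior elliptic estimates, along a sequence $\eps\to0$ we have $t_\eps\to t_*\in[t_0,m]$ and $u_\eps\to u$ in $C^\infty_{\mathrm{loc}}(X)$. The limit satisfies $D_{t_*}u=0$, $0\leq u\leq\rho^{t_*-\delta}$ and $u\not\equiv0$. So $u$ is positive and attains its maximum in $X$. It is not constant, so it cannot be harmonic. Hence $t_*<m$. Then \eqref{eq:final} forces $|\nabla u|=t_*u$ everywhere, which is false at the maximum point.
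\end{proof}

\begin{remark}
The full expansion of the metric is not needed for Theorem \ref{thm:LW}. Suppose only that the K\"ahler--Einstein metric $g$ differs from an admissible metric $g'$ by a tensor whose covariant derivatives of order at most two have norm $O(\rho^2)$. Then $g'$ is Einstein up to an error of norm $O(\rho^2)$, which does not affect the proof of Lemma \ref{lem:II}. Passing from $g'$ to $g$ changes $\II$, $|\nabla r|$, $\Delta r$ and the relative area element by $O(\rho^2)$. So the proof applies to $g$.
\end{remark}

\section{K\"ahler--Einstein Domains and the Complex Ball: Proofs of Theorems \ref{thm:KE} and \ref{thm:ball}}\label{sec:examples}

\begin{proof}[Proof of Theorem \ref{thm:KE}]
(1) By Theorem \ref{thm:LW}, $\spec(-\Delta)\subset[m^2/4,\infty)$. This gives \eqref{eq:nonres}, and every factor of $p_\g$ is nonnegative on this interval. Apply Theorem \ref{thm:trace}.

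(2) Exactly one of the numbers $\g-2j$, $0\leq j\leq k-1$, lies in $(-1,1)$, and none equals $\pm1$. So at $\lambda_*=(m^2-1)/4$ we have
\[
p_\g(\lambda_*)=4^{-k}\prod_{j=0}^{k-1}\big((\g-2j)^2-1\big)<0.
\]
The complete K\"ahler--Einstein metric $g_\infty$ of the polydisc $\mathbb D^m$ has components $\frac2{m+1}(1-|z_i|^2)^{-2}\delta_{ij}$. The Poincar\'e disc has spectrum $[\frac14,\infty)$, so $-\Delta_{g_\infty}$ has spectrum $[\frac{m(m+1)}8,\infty)$. This contains $\lambda_*$ because $m\geq2$. By the spectral theorem and \cite{Chernoff}, there is $u\in C_0^\infty(\mathbb D^m)$ with
\begin{equation}\label{eq:negative}
\int u\,p_\g(-\Delta_{g_\infty})u\,dV_{g_\infty}<0.
\end{equation}

Choose smooth strictly convex domains $X^\nu$ with $(1-\frac1\nu)\mathbb D^m\subset X^\nu\subset\mathbb D^m$, and let $g_\nu$ be their Cheng--Yau metrics. Then $g_\nu\to g_\infty$ in $C^\infty_{\mathrm{loc}}(\mathbb D^m)$, by the exhaustion argument of \cite{CY,MY}, which we recall. The Schwarz lemma for volume forms places $\det g_\nu$ between the corresponding determinants of the two polydiscs. So the potentials $h=\frac1{m+1}\log\det g_\nu$ converge locally uniformly. Yau's Schwarz lemma \cite{Yau}, applied to the coordinate functions, gives $g_\nu\geq cg_\infty$ with $c$ independent of $\nu$. Hence the equations $\det(h_{i\bar j})=e^{(m+1)h}$ are locally uniformly elliptic, and interior estimates give smooth convergence.

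For large $\nu$, therefore, \eqref{eq:negative} holds with $g_\nu$ in place of $g_\infty$. Take $X=X^\nu$ and $U=\rho^{-a}u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
On the ball $\kappa=\infty$ and $\spec(-\Delta)=[m^2/4,\infty)$, so Theorem \ref{thm:trace} applies for every $\g>0$.

Let $Y_{j,l}$ be a harmonic polynomial of bidegree $(j,l)$, and let $t=\frac{m-\mu}2$. Separation of variables reduces $D_tu=0$ to the hypergeometric equation (see the last section of \cite{FLY}; the computation there is valid for all $t$). It gives the solution
\[
u=(1-|w|^2)^t\,{}_2F_1\big(j+t,\,l+t;\,j+l+m;\,|w|^2\big)\,Y_{j,l}(w).
\]
Use the connection formula \cite[15.3.6]{AS} if $\mu\notin\N$, and \cite[15.3.11]{AS} if $\mu\in\N$. They show that $u$ is of type $\mu$, with Dirichlet and Neumann coefficients
\[
\frac{\Gamma(j+l+m)\Gamma(\mu)}{\Gamma(j+t+\mu)\Gamma(l+t+\mu)}\,Y_{j,l}\qquad\text{and}\qquad\frac{2^\mu}{c_\mu}\,\frac{\Gamma(j+l+m)\Gamma(\mu)}{\Gamma(j+t)\Gamma(l+t)}\,Y_{j,l}.
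\]
Here $1/\Gamma$ vanishes at the nonpositive integers, where the series terminates. This proves \eqref{eq:eigen}. Since $P_\mu$ is symmetric, \eqref{eq:eigen} determines it on $C^\infty(M)$.

For $0<\mu<m$, the sharp Sobolev inequality of Frank and Lieb \cite{FL} for this operator is
\[
\int_MfP_\mu f\,d\sigma\geq2^\mu\frac{\Gamma(\frac{m+\mu}2)^2}{\Gamma(\frac{m-\mu}2)^2}\,\sigma(M)^{\mu/m}\|f\|^2_{L^{2m/(m-\mu)}(d\sigma)}.
\]
Equality holds exactly for the multiples of $|1-w\cdot\bar w_0|^{-(m-\mu)}$ with $|w_0|<1$. Applying this to each term of \eqref{eq:trace} completes the proof.
\end{proof}

\end{document}
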